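\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rk}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title[A Stam inequality on the unit circle]{A sharp Stam inequality for the
convolution of polynomials with zeros on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grace-Szeg\H{o} convolution, Suffridge's theorem, finite free
probability, Fisher information}
\subjclass[2020]{30C10, 30C15, 46L54}

\begin{document}

\begin{abstract}
In 2026 Garza-Vargas, Srivastava and Stier proved Stam's inequality for the
additive convolution of polynomials with real zeros. We establish its
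counterpart for the Grace-Szeg\H{o} convolution of polynomials with zeros on
the unit circle and, more generally, for Suffridge's convolution of
polynomials with separated zeros. On the circle the inequality gains a third
term, and for the Grace-Szeg\H{o} convolution we find the best coefficient of
this term in every degree. As limiting cases we obtain a three-term Stam
inequality for products of free unitaries and a sharp Stam inequality for the
finite difference convolution.
\end{abstract}

\maketitle

\section{Introduction}

In 1959 Stam \cite{stam} showed that the reciprocal of the Fisher information
is superadditive under addition of independent random variables, and in 1998
Voiculescu \cite{voi5} proved the same for free random variables. For
polynomials of degree $n$ the role of addition is played by Walsh's
convolution
\[
 u\boxplus_n v\,(x):=\frac1{n!}\sum_{k=0}^n u^{(k)}(x)\,v^{(n-k)}(0)
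\]
(cf.\ \cite{mss}). The corresponding inequality was conjectured by
Shlyakhtenko and has recently been proved in \cite{gvss}.

\begin{theorem}[Garza-Vargas, Srivastava, Stier]\label{thm:gvss}
For a polynomial $u$ of degree $n\ge2$ with simple real zeros $x_j$ let
$\Phi(u):=\sum_j\bigl(\sum_{l\ne j}(x_j-x_l)^{-1}\bigr)^2$. Then any two such
polynomials satisfy
\[
 \frac1{\Phi(u\boxplus_n v)}\ge\frac1{\Phi(u)}+\frac1{\Phi(v)}.
\]
\end{theorem}

The other classical convolution of polynomials is that of Grace and Szeg\H{o}
\cite{szego}. It preserves the polynomials whose zeros lie on the unit circle
$\T$, and on these it is the finite analog of the multiplication of free
unitaries. Suffridge \cite{suffridge} embedded it in a one-parameter family.
For $\lambda\in[0,\frac{2\pi}n)$ put
\[
 [x]:=\frac{\sin(x\lambda/2)}{\sin(\lambda/2)}\quad
 (\text{$[x]:=x$ if $\lambda=0$}),\qquad
 C^n_k:=\frac{[n][n-1]\cdots[n-k+1]}{[k][k-1]\cdots[1]},
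\]
and for $F=\sum_{k=0}^nf_kz^k$ and $G=\sum_{k=0}^ng_kz^k$ define
\[
 F*_nG:=\sum_{k=0}^n\frac{f_kg_k}{C^n_k}\,z^k .
\]
We suppress $\lambda$ in this notation. The Grace-Szeg\H{o} convolution is the
case $\lambda=0$. The identity element of $*_n$ is
\[
 Q_n(z):=\sum_{k=0}^nC^n_kz^k=\prod_{j=1}^n\bigl(1+e^{i(2j-n-1)\lambda/2}z\bigr).
\]
Let $\oT_n(\lambda)$ be the set of polynomials of degree $n$ whose zeros,
listed with multiplicity, lie on $\T$ at mutual angular distances
$\ge\lambda$. Let $\cT_n(\lambda)$ be the subset on which all these distances
are $>\lambda$.

\begin{theorem}[Szeg\H{o}, Suffridge]\label{thm:suffridge}
If $\lambda\in[0,\frac{2\pi}n)$ and $F,G\in\oT_n(\lambda)$, then
$F*_nG\in\oT_n(\lambda)$.
\end{theorem}

Another proof can be found in \cite{lamprecht}. The question we answer in this
paper is whether these convolutions obey a Stam inequality. To our knowledge
this was not known even for $\lambda=0$. The proof of Theorem \ref{thm:gvss}
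differentiates the formula for the sum of the squares of the zeros of
$u\boxplus_nv$ and then applies a convexity theorem for hyperbolic polynomials
\cite{bgls}. There is no such formula for the arguments of the zeros of
$F*_nG$, and for $\lambda>0$ the zeros of $F$ and $G$ cannot even be moved
freely.

\subsection{The main result: A Stam inequality for the convolutions of
Grace-Szeg\H{o} and Suffridge}

For $F\in\oT_n(\lambda)$ with zeros $z_j=e^{i\alpha_j}$ set
\[
 A_j^\pm:=\prod_{l\ne j}
 \frac{\sin\frac12(\alpha_j-\alpha_l\pm\lambda)}{\sin\frac12(\alpha_j-\alpha_l)}
 \qquad(\text{$A_j^\pm:=1$ if $\lambda=0$}).
\]
These are the coefficients of Macdonald's difference operator
\cite[Ch.~VI]{macdonald}. They are non-negative, and for $\lambda>0$ the
number $A_j^\pm$ vanishes exactly when $e^{\pm i\lambda}z_j$ is a zero of $F$.
If the zeros are simple, we define the \emph{scores}
\[
 J_j:=\frac{A_j^+-A_j^-}{4\sin(\lambda/2)}\quad(\lambda>0),\qquad
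 J_j:=\frac12\sum_{l\ne j}\cot\frac{\alpha_j-\alpha_l}2\quad(\lambda=0),
\]
the second expression being the limit of the first. The \emph{Fisher
information} of $F\in\cT_n(\lambda)$ is
\[
 \Phi_\lambda(F):=\sum_{j=1}^n\frac{J_j^2}{A_j^+}.
\]
It vanishes if, and only if, the zeros form a regular $n$-gon (Lemma
\ref{lem:score}). Clearly $\Phi_0$ is the circular form of $\Phi$. For
$\lambda>0$ we have, since $\sum_jA_j^\pm=[n]$ (Lemma \ref{lem:S}),
\begin{equation}\label{eq:chi}
 \frac{16\sin^2(\lambda/2)}{[n]}\,\Phi_\lambda(F)
 =\frac1{[n]}\sum_{j=1}^n\frac{(A_j^-)^2}{A_j^+}-1,
\end{equation}
which is the $\chi^2$-divergence of the probability vector $A^-/[n]$ from
$A^+/[n]$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\lambda\in[0,\frac{2\pi}n)$, and
\[
 c:=\frac{[n]^2\,[n-1]}{4\,[2]} .
\]
\begin{enumerate}
\item If $F,G\in\cT_n(\lambda)$, then $F*_nG\in\cT_n(\lambda)$ and
\begin{equation}\label{eq:stam}
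 \frac1{\Phi_\lambda(F*_nG)}\ \ge\ \frac1{\Phi_\lambda(F)}
 +\frac1{\Phi_\lambda(G)}+\frac{c}{\Phi_\lambda(F)\,\Phi_\lambda(G)},
\end{equation}
where $1/0=\infty$.
\item For $n=2$ equality always holds in \eqref{eq:stam}. For $\lambda=0$ and
every $n\ge2$, the constant $c=n^2(n-1)/8$ cannot be replaced by a larger one.
\end{enumerate}
\end{theorem}

In terms of $I_\lambda:=\Phi_\lambda/(\Phi_\lambda+c)\in[0,1)$, inequality
\eqref{eq:stam} takes the multiplicative form
\begin{equation}\label{eq:mult}
 I_\lambda(F*_nG)\le I_\lambda(F)\,I_\lambda(G).
\end{equation}
Thus the Fisher information of a convolution power decays exponentially. The
first two terms on the right of \eqref{eq:stam} would give only the rate $1/m$
for the $m$-th power.

The last step of our proof is the projection argument of Blachman
\cite{blachman}, which is also used in \cite{gvss}. In place of convexity we
use an identity, \eqref{eq:decomp} below, that splits a Schur-Cohn form of
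$F*_nG$ into a part coming from $F$, a part coming from $G$, and a mixed part,
much as in Hoeffding's decomposition of a variance \cite{hoeffding}. Theorem
\ref{thm:suffridge} in degree $n-2$ shows that the mixed part is positive, and
a lower bound for it yields the third term in \eqref{eq:stam}.

\begin{problem}
Is the constant $c$ also optimal when $\lambda>0$ and $n\ge3$?
\end{problem}

\subsection{Discriminants and free unitaries}

The discriminant $D(F):=\prod_{j<l}|z_j-z_l|^2$ of $n$ points on $\T$ is at
most $n^n$. Theorem \ref{thm:main} gives a bound in the opposite direction,
which has the form of a logarithmic Sobolev inequality.

\begin{corollary}\label{cor:disc}
If $n\ge 2$ and $F\in\cT_n(0)$, then
\[
 D(F)\ge n^n\left(1+\frac{8\,\Phi_0(F)}{n^2(n-1)}\right)^{-n(n-1)/2}.
\]
\end{corollary}

The paper \cite{gvss} also contains an entropy power inequality for
$\boxplus_n$. We have not obtained one on the circle. The following version is
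an identity for $n=2$.

\begin{problem}
Is $1-\bigl(D(F)/n^n\bigr)^{2/(n(n-1))}$ submultiplicative under the
Grace-Szeg\H{o} convolution?
\end{problem}

Let $\sigma$ be the uniform probability measure on $\T$. The free Fisher
information of a probability measure $\mu$ on $\T$, introduced by Voiculescu
\cite{voi6}, is
\[
 \cF(\mu):=\frac13\left(\int\rho^3\,d\sigma-1\right)\quad\text{if }
 d\mu=\rho\,d\sigma,
\]
and $\cF(\mu):=\infty$ if $\mu$ has no density. Write $\mu\boxtimes\nu$ for
the distribution of the product of two free unitaries with distributions $\mu$
and $\nu$.

\begin{corollary}\label{cor:free}
If $\cF(\mu)$ and $\cF(\nu)$ are finite, then
\[
 \frac1{\cF(\mu\boxtimes\nu)}\ge\frac1{\cF(\mu)}+\frac1{\cF(\nu)}
 +\frac1{2\,\cF(\mu)\,\cF(\nu)}.
\]
\end{corollary}

Without its last term this is the unitary form of Voiculescu's free Stam
inequality, for which we claim no novelty.

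\subsection{The finite difference convolution}

Let $e(x):=\prod_{j=1}^n(x-j+\frac{n+1}2)$. The translates $e(x+s)$,
$s=0,\dots,n$, form a basis of the polynomials of degree $\le n$, so we can
define
\[
 u\oplus v\,(x):=\sum_{s=0}^n\beta_s\,v(x+s)\quad\text{if}\quad
 u(x)=\sum_{s=0}^n\beta_s\,e(x+s).
\]
Up to a translation and a constant factor, this is the convolution of
Br\"and\'en, Krasikov and Shapiro \cite{bks}. Leake and Ryder \cite{lr}
obtained it as a limit of $q$-multiplicative convolutions and in this way
proved that it preserves real zeros at mutual distances $\ge1$. We use a limit
of the same kind. If $u$ has real zeros $x_1,\dots,x_n$ at mutual distances
$>1$, put
\[
 a_j^\pm:=\prod_{l\ne j}\Bigl(1\pm\frac1{x_j-x_l}\Bigr),\qquad
 \chi^2(u):=\frac1n\sum_{j=1}^n\frac{(a_j^-)^2}{a_j^+}-1 .
\]

\begin{corollary}\label{cor:diff}
Let $u$ and $v$ be monic of degree $n\ge2$ with real zeros at mutual distances
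$>1$. Then the same is true of $u\oplus v$, and
\[
 \frac1{\chi^2(u\oplus v)}\ge\frac1{\chi^2(u)}+\frac1{\chi^2(v)}.
\]
Equality holds if $u(-x)$ and $v(-x)$ are multiples of Charlier polynomials.
\end{corollary}

\section{Preliminaries}

From now on $n\ge2$ and $\lambda\in[0,\frac{2\pi}n)$ are fixed, and
$q^x:=e^{ix\lambda}$. The numbers $[1],\dots,[n]$ are positive, and the
addition formulas for the sine give
\begin{gather}
 [x+y]=q^{-y/2}[x]+q^{x/2}[y],\label{eq:add}\\
 [n][n-x-y]+[x][y]=[n-x][n-y],\qquad [n]+[n-2]=[2][n-1].\label{eq:prod}
\end{gather}
The coefficients of polynomials $F,G,P,\dots$ are denoted by
$f_k,g_k,p_k,\dots$, and are zero for indices out of range. If $F$ has the
zeros $z_j$, then
\[
 F_j:=\frac{F}{z-z_j},\qquad F_{ij}:=\frac{F}{(z-z_i)(z-z_j)} .
\]

A \emph{kernel} is a polynomial $K=\sum K_{kl}z^k\overline w^l$. We write
$K\circ K'$ for the coefficientwise product of two kernels, and
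$\rk X:=X(z)\overline{X(w)}$ for a polynomial $X$. For a linear functional
$\ell$ on polynomials we put
\[
 K(\ell):=\sum_{k,l} K_{kl}\,\ell(z^k)\overline{\ell(z^l)},
 \qquad\text{so that}\qquad \rk X(\ell)=|\ell(X)|^2 .
\]
The second part of the next lemma is a version of the classical Schur-Cohn
identity (cf.\ \cite{rs}).

\begin{lemma}\label{lem:S}
Let $0\le m\le n$ and $F\in\oT_m(\lambda)$. Then
\begin{equation}\label{eq:pf}
 \sum_jA_j^\pm\,zF_j=\sum_kq^{\pm(k-m)/2}[k]f_kz^k,\qquad \sum_jA_j^\pm=[m],
\end{equation}
and the kernels $S_F^\pm:=\sum_jA_j^\pm\rk{F_j}$ satisfy
\begin{equation}\label{eq:S}
 (1-z\overline w)\,S_F^\pm=\sum_{k,l}q^{\pm(k-l)/2}\,[m-k-l]\,
 f_k\overline f_l\,z^k\overline w^l .
\end{equation}
\end{lemma}

\begin{proof}
We treat the upper sign; the lower one follows on replacing $\lambda$ by
$-\lambda$. If $\lambda=0$, both sides of the first identity in \eqref{eq:pf}
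are equal to $zF'$. If $\lambda>0$, that identity is equivalent to
\[
 q^{-m/2}\frac{F(qz)}{F(z)}
 =q^{-m/2}+2i\sin\frac\lambda2\;\sum_jA_j^+\frac z{z-z_j}.
\]
Here both sides are bounded at $\infty$, agree at $0$, and have the same
residues at the simple zeros $z_j$ of $F$, so they are equal. The second
identity in \eqref{eq:pf} follows by comparing leading coefficients.

Since $F-zF_j=-z_jF_j$ and $|z_j|=1$, we have $\rk{F_j}=\rk{F-zF_j}$, that is,
\[
 (1-z\overline w)\rk{F_j}=\rk F-zF_j(z)\overline{F(w)}-F(z)\overline{wF_j(w)}.
\]
We multiply by $A_j^+$, sum over $j$, and use \eqref{eq:pf}. The factor that
appears in front of $f_k\overline f_lz^k\overline w^l$ is
\[
 [m]-q^{(k-m)/2}[k]-q^{(m-l)/2}[l]=q^{k/2}[m-k]-q^{(m-l)/2}[l]
 =q^{(k-l)/2}[m-k-l],
\]
by two applications of \eqref{eq:add}.
\end{proof}

For $F\in\oT_n(\lambda)$ we now define
\[
 B_F:=z\overline w\,S_F^+-\frac1{[n]}\Bigl\langle\sum_jA_j^+zF_j\Bigr\rangle .
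\]
Because $\sum_jA_j^+=[n]$, this kernel is a weighted variance:
\begin{equation}\label{eq:var}
 B_F(\ell)=\sum_jA_j^+\,|\ell(zF_j)-M|^2,\qquad
 M:=\frac1{[n]}\sum_jA_j^+\ell(zF_j).
\end{equation}
Lagrange's identity and $F_i-F_j=(z_i-z_j)F_{ij}$ also give
\begin{equation}\label{eq:pairs}
 B_F=\sum_{i<j}\mu^F_{ij}\,\rk{zF_{ij}},\qquad
 \mu^F_{ij}:=\frac{A_i^+A_j^+\,|z_i-z_j|^2}{[n]}\ge0 .
\end{equation}
In particular $(B_F)_{kl}=0$ if $k=0$ or $l=0$. We further put
\[
 (N_F)_{kl}:=\frac{f_k\overline f_l}{C^n_kC^n_l}\quad(0\le k,l\le n),\qquad
 (\Delta K)_{kl}:=K_{k+1,l+1}-K_{kl}.
\]

\begin{lemma}\label{lem:rec}
Let $F\in\oT_n(\lambda)$ and $0\le k,l\le n-1$. Then
\[
 (\Delta B_F)_{kl}=-W_{kl}\,(\Delta N_F)_{kl},\qquad\text{where}\quad
 W_{kl}:=[n]\,q^{(k-l)/2}\,C^{n-1}_kC^{n-1}_l\ne0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S} and \eqref{eq:prod},
\begin{align*}
 [n]\,q^{(l-k)/2}(\Delta B_F)_{kl}
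 &=\bigl([n][n-k-l]+[k][l]\bigr)f_k\overline f_l
   -[k+1][l+1]f_{k+1}\overline f_{l+1}\\
 &=[n-k][n-l]f_k\overline f_l-[k+1][l+1]f_{k+1}\overline f_{l+1}.
\end{align*}
It remains to note that $[n-k]C^n_k=[k+1]C^n_{k+1}=[n]C^{n-1}_k$.
\end{proof}

The Fisher information is connected with $B_F$ through the operator
\[
 \Lambda F:=\sum_k[k][n-k]f_kz^k .
\]

\begin{lemma}\label{lem:score}
If $F\in\oT_n(\lambda)$ has simple zeros, then
\begin{equation}\label{eq:score}
 \Lambda F=2i\sum_jJ_j\,zF_j,\qquad\sum_jJ_j=0 .
\end{equation}
If $F\in\cT_n(\lambda)$, then every linear functional $\ell$ satisfies
\begin{equation}\label{eq:cs}
 |\ell(\Lambda F)|^2\le4\,\Phi_\lambda(F)\,B_F(\ell),
\end{equation}
and there is an $\ell$ with $\ell(\Lambda F)=2i\Phi_\lambda(F)$ and
$B_F(\ell)=\Phi_\lambda(F)$. Moreover, $\Phi_\lambda(F)=0$ if, and only if,
$F=f_0+f_nz^n$.
\end{lemma}

\begin{proof}
For $\lambda>0$ we obtain \eqref{eq:score} by subtracting the two versions of
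\eqref{eq:pf}, and the case $\lambda=0$ follows by letting $\lambda\to0$.
Hence $\ell(\Lambda F)=2i\sum_jJ_j(\ell(zF_j)-M)$, and \eqref{eq:cs} is a
consequence of \eqref{eq:var} and the Cauchy-Schwarz inequality. The
polynomials $zF_j$ are linearly independent, so we may prescribe
$\ell(zF_j)=J_j/A_j^+$. Then $M=0$, and $\ell$ has the stated properties. By
the same independence, all $J_j$ vanish if, and only if, $\Lambda F=0$.
\end{proof}

The last lemma will supply the constant $c$. For $P\in\oT_{n-2}(\lambda)$ (a
non-zero constant if $n=2$) let
\[
 K_P:=[n]\,S_P^-+\rk V,\qquad V:=\sum_kq^{-k/2}[k+1]p_kz^k .
\]

\begin{lemma}\label{lem:K}
For all $k,l\ge0$ the coefficient of $z^k\overline w^l$ in
$(1-z\overline w)K_P$ is
\begin{equation}\label{eq:K}
 q^{(l-k)/2}\bigl([n-1-k][n-1-l]\,p_k\overline p_l
 -[k][l]\,p_{k-1}\overline p_{l-1}\bigr).
\end{equation}
Furthermore, every linear functional $\ell$ satisfies
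\begin{equation}\label{eq:Kbound}
 K_P(\ell)\ge\frac{[n][n-1]}{[2]}\,|\ell(P)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:K} follows from \eqref{eq:S} with $m=n-2$ and from
\eqref{eq:prod} with $x=k+1$, $y=l+1$.

Let $z_j$ and $A_j^-$ belong to $P$. By \eqref{eq:add} we have
$q^{-k/2}[k+1]=1+q^{-(k+1)/2}[k]$. Using \eqref{eq:pf}, the relation
$zP_j=P+z_jP_j$, and \eqref{eq:add} once more, we find
\[
 V=P+q^{-(n-1)/2}\sum_jA_j^-zP_j
  =q^{-(n-2)/2}[n-1]\,P+q^{-(n-1)/2}\sum_jA_j^-z_jP_j .
\]
Therefore $[n-1]\,|\ell(P)|\le|\ell(V)|+\sum_jA_j^-|\ell(P_j)|$. Since the
$A_j^-$ are non-negative with sum $[n-2]$, the Cauchy-Schwarz inequality and
\eqref{eq:prod} give
\[
 [n-1]^2|\ell(P)|^2\le\Bigl(1+\frac{[n-2]}{[n]}\Bigr)K_P(\ell)
 =\frac{[2][n-1]}{[n]}\,K_P(\ell).\qedhere
\]
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $H:=F*_nG$. By Theorem \ref{thm:suffridge} we have $H\in\oT_n(\lambda)$.
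If $\Phi_\lambda(F)=0$ or $\Phi_\lambda(G)=0$, then $H=h_0+h_nz^n$ and the
assertion is clear. We may thus assume that both numbers are positive.

For $i<j$ and $i'<j'$ put
\[
 P:=F_{ij}*_{n-2}G_{i'j'},\qquad \mu_P:=\mu^F_{ij}\,\mu^G_{i'j'},
\]
and let $\sum_P$ denote summation over all such quadruples of indices.
Deleting zeros preserves their separation, so every $P$ lies in
$\oT_{n-2}(\lambda)$ by Theorem \ref{thm:suffridge}. We claim that
\begin{equation}\label{eq:decomp}
 B_H=B_F\circ N_G+B_G\circ N_F
 +\frac{z\overline w}{[n][n-1]^2}\sum_P\mu_PK_P .
\end{equation}

Set $R:=B_H-B_F\circ N_G-B_G\circ N_F$. In the following computation all
kernels are evaluated at a pair $(k,l)$ with $0\le k,l\le n-1$, or at
$(k+1,l+1)$ if they carry a prime. Since $N_H=N_F\circ N_G$, Lemma
\ref{lem:rec} gives
\[
 \Delta B_H=-W\,(N_G'\,\Delta N_F+N_F\,\Delta N_G)
 =N_G'\,\Delta B_F+N_F\,\Delta B_G .
\]
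On the other hand,
\[
 \Delta(B_F\circ N_G)=N_G'\,\Delta B_F+B_F\,\Delta N_G,\qquad
 \Delta(B_G\circ N_F)=N_F\,\Delta B_G+B_G'\,\Delta N_F .
\]
Subtracting, and applying Lemma \ref{lem:rec} again, we arrive at
\[
 \Delta R=-B_F\,\Delta N_G-B_G'\,\Delta N_F
 =\frac{B_F\,\Delta B_G+B_G'\,\Delta B_F}{W}
 =\frac{\Delta(B_F\circ B_G)}{W}.
\]
By \eqref{eq:pairs} and the definition of $*_{n-2}$,
\[
 (B_F\circ B_G)_{kl}=\sum_P\mu_P\,C^{n-2}_{k-1}C^{n-2}_{l-1}\,
 p_{k-1}\overline p_{l-1},
\]
where $C^{n-2}_{-1}=C^{n-2}_{n-1}=0$. Now
$C^{n-2}_k/C^{n-1}_k=[n-1-k]/[n-1]$ and $C^{n-2}_{k-1}/C^{n-1}_k=[k]/[n-1]$.
Hence $[n][n-1]^2(\Delta R)_{kl}$ is the sum over $P$ of $\mu_P$ times the
expression \eqref{eq:K}. By Lemma \ref{lem:K}, the kernel $R$ and the last
term of \eqref{eq:decomp} therefore have the same differences $\Delta$. Both
have degree at most $n$ in each variable, and their coefficients vanish for
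$k=0$ and for $l=0$. This proves \eqref{eq:decomp}.

Next we fix a linear functional $\ell$ and estimate the three terms of
\eqref{eq:decomp} from below. With $\ell_G(X):=\ell(X*_nG)$ we have
$(B_F\circ N_G)(\ell)=B_F(\ell_G)$ and $\ell_G(\Lambda F)=\ell(\Lambda H)$.
Thus \eqref{eq:cs} gives
\begin{equation}\label{eq:first}
 (B_F\circ N_G)(\ell)\ge\frac{|\ell(\Lambda H)|^2}{4\Phi_\lambda(F)},
 \qquad\text{and likewise}\qquad
 (B_G\circ N_F)(\ell)\ge\frac{|\ell(\Lambda H)|^2}{4\Phi_\lambda(G)}.
\end{equation}
For the third term consider the bilinear form
$b(zX,zY):=\ell\bigl(z\,(X*_{n-2}Y)\bigr)$, where $X$ and $Y$ have degree
$\le n-2$. The identity $[k][n-k]C^n_k=[n][n-1]C^{n-2}_{k-1}$ shows that
\[
 b(\Lambda F,\Lambda G)=[n][n-1]\,\ell(\Lambda H).
\]
We apply \eqref{eq:cs}, with $B_F$ and $B_G$ written as in \eqref{eq:pairs},
to the first argument of $b$ and then to the second. This yields
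\begin{align*}
 [n]^2[n-1]^2\,|\ell(\Lambda H)|^2
 &\le4\Phi_\lambda(F)\sum_{i<j}\mu^F_{ij}\,|b(zF_{ij},\Lambda G)|^2\\
 &\le16\,\Phi_\lambda(F)\Phi_\lambda(G)\sum_P\mu_P\,|\ell(zP)|^2 .
\end{align*}
By \eqref{eq:Kbound}, applied to the functional $X\mapsto\ell(zX)$, the value
at $\ell$ of the last term of \eqref{eq:decomp} is therefore at least
\[
 \frac1{[2][n-1]}\sum_P\mu_P|\ell(zP)|^2
 \ge\frac{c\,|\ell(\Lambda H)|^2}{4\,\Phi_\lambda(F)\Phi_\lambda(G)}.
\]
Together with \eqref{eq:first} we have shown that, for every $\ell$,
\begin{equation}\label{eq:final}
 B_H(\ell)\ge\frac{|\ell(\Lambda H)|^2}4\left(\frac1{\Phi_\lambda(F)}
 +\frac1{\Phi_\lambda(G)}+\frac c{\Phi_\lambda(F)\Phi_\lambda(G)}\right).
\end{equation}

We now check that $H\in\cT_n(\lambda)$. Let $z_j$ and $A_j^\pm$ belong to $H$.
By \eqref{eq:var} and \eqref{eq:final}, a functional that annihilates all
$zH_j$ with $A_j^+>0$ also annihilates $\Lambda H$. So $\Lambda H$ is a linear
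combination of these polynomials. If $\lambda=0$ and $H$ had a zero of order
$r\ge2$, then all $zH_j$ would vanish there to order at least $r-1$, whereas
$\Lambda H=(n-1)zH'-z^2H''$ vanishes to order exactly $r-2$. If $\lambda>0$,
then comparison with \eqref{eq:score} shows that $A_j^+=0$ implies $A_j^-=0$.
In other words, if $qz_j$ is a zero of $H$, then so is $q^{-1}z_j$. One gap of
length $\lambda$ would thus produce the $n+1$ distinct zeros $q^{-k}z_j$,
$k=0,\dots,n$, which is impossible.

Hence Lemma \ref{lem:score} applies to $H$ and provides an $\ell$ with
$B_H(\ell)=\Phi_\lambda(H)$ and $|\ell(\Lambda H)|=2\Phi_\lambda(H)$. For this
functional, \eqref{eq:final} gives \eqref{eq:stam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $n=2$. Rotations and constant factors commute with $*_2$ and do not affect
$\Phi_\lambda$, so we may take $F=1+[2]xz+z^2$ with $x\in(-1,1)$. Writing
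$[2]x=2\cos\theta$, we have
$A_1^\pm=A_2^\mp=\cos\frac\lambda2\pm\sin\frac\lambda2\cot\theta$ and
$J_1=-J_2=\frac12\cot\theta$. This gives $\Phi_\lambda(F)=cx^2/(1-x^2)$, that
is, $I_\lambda(F)=x^2$. Under convolution the parameters $x$ are multiplied,
so equality holds in \eqref{eq:mult}.

Now let $\lambda=0$ and $N:=n(n-1)$. We test \eqref{eq:stam} on the unitary
Hermite polynomials (cf.\ \cite{kab2})
\[
 E_t(z):=\sum_{k=0}^n\binom nk e^{-tk(n-k)/2}z^k,\qquad E_s*_nE_t=E_{s+t}.
\]
If $Z$ is a standard normal variable, then
$e^{-in\sqrt t\,x/2}E_t(-e^{i\sqrt t\,x})$ is, for $t>0$, a non-zero multiple
of
\[
 \mathbb E\left(\frac2{\sqrt t}\,\sin\frac{\sqrt t\,(x+iZ)}2\right)^n .
\]
This is a real entire function of $(x,t)$. At $t=0$ it equals the Hermite
polynomial $\mathbb E(x+iZ)^n$, whose zeros are real and simple. For small
$t>0$ the zeros of $E_t$ are therefore $-e^{i\alpha_j}$ with
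$\alpha_j=\sqrt t\,y_j(t)$, where the $y_j$ are real analytic at $0$ and the
$y_j(0)$ are distinct. In particular $E_t\in\cT_n(0)$.

From $\partial_tE_t=-\frac12\Lambda E_t$ and \eqref{eq:score} we get
\begin{equation}\label{eq:flow}
 \alpha_j'(t)=J_j .
\end{equation}
It follows that $\sum_j\alpha_j=0$ and that $M(t):=\sum_jy_j(t)^2$ satisfies
\[
 (tM)'=2\sum_j\alpha_jJ_j
 =\sum_{j<l}(\alpha_j-\alpha_l)\cot\frac{\alpha_j-\alpha_l}2
 =N-\frac n6\,tM+O(t^2).
\]
Thus $M(0)=N$ and $M'(0)=-nN/12$. By \eqref{eq:flow},
\begin{equation}\label{eq:Et}
 \Phi_0(E_t)=\frac1{4t}\sum_j(y_j+2ty_j')^2
 =\frac{M+2tM'}{4t}+O(t)=\frac N{4t}-\frac{nN}{16}+O(t).
\end{equation}
Hence $1/\Phi_0(E_t)=(4t+nt^2)/N+O(t^3)$, and
\[
 \Phi_0(E_t)^2\left(\frac1{\Phi_0(E_{2t})}-\frac2{\Phi_0(E_t)}\right)
 \longrightarrow\frac{nN}8=c\qquad\text{as }t\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
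By \eqref{eq:Et} we have $I_0(E_t)=1-nt/2+O(t^2)$. Writing $E_t$ as the $m$-th
convolution power of $E_{t/m}$ and letting $m\to\infty$, we obtain from
Theorem \ref{thm:main} that $E_t\in\cT_n(0)$ and $I_0(E_t)\le e^{-nt/2}$ for
all $t>0$. The polynomials $F(t):=F*_nE_t$ thus satisfy
$I_0(F(t))\le I_0(F)e^{-nt/2}$. Their zeros move according to \eqref{eq:flow},
so that $\frac d{dt}\log D(F(t))=2\Phi_0(F(t))$. As $t\to\infty$, $F(t)$ tends
to $f_0+f_nz^n$ and $D(F(t))$ tends to $n^n$. Consequently
\[
 \log\frac{n^n}{D(F)}\le2c\int_0^\infty
 \frac{I_0(F)e^{-nt/2}}{1-I_0(F)e^{-nt/2}}\,dt
 =\frac{n(n-1)}2\log\Bigl(1+\frac{\Phi_0(F)}c\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
With $F=\prod_j(z+e^{i\alpha_j})\in\cT_n(0)$ we associate the measure
$\mu_F:=\frac1n\sum_j\delta_{e^{i\alpha_j}}$. We use the following result
\cite{agp,kab1}: if $\lambda=0$ and $\mu_{F^{(n)}}\to\mu$,
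$\mu_{G^{(n)}}\to\nu$ weakly, where $F^{(n)}$ and $G^{(n)}$ are monic of
degree $n$, then $\mu_{F^{(n)}*_nG^{(n)}}\to\mu\boxtimes\nu$ weakly.

The identity $\cot x\cot y+\cot y\cot w+\cot w\cot x=1$ for $x+y+w=0$ gives
\[
 \Phi_0(F)=U(F)-\frac{n(n^2-1)}{12},\qquad
 U(F):=\sum_{j\ne l}\frac1{4\sin^2\frac12(\alpha_j-\alpha_l)}.
\]
By the duality of $L^3$ and $L^{3/2}$,
\[
 L(\mu):=1+3\cF(\mu)
 =\sup_\varphi\Bigl(3\int\varphi^2d\mu-2\int\varphi^3d\sigma\Bigr),
\]
where $\varphi$ runs through the non-negative continuous functions on $\T$. In
particular $L$ is weakly lower semicontinuous.

We first show that $\mu_{F^{(n)}}\to\mu$ implies
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty} n^{-3}U(F^{(n)})\ge L(\mu)/12 .
\end{equation}
Arrange the $\alpha_j$ in increasing order and put
$\alpha_{j+n}:=\alpha_j+2\pi$. Fix $r\ge1$ and $\varphi$. Let
$d_j:=n(\alpha_{j+r}-\alpha_j)/(2\pi r)$, and let $\varphi_j$ be the minimum
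of $\varphi$ on the arc from $\alpha_j$ to $\alpha_{j+r}$. These $n$ arcs
cover $\T$ exactly $r$ times. Hence
$\frac1n\sum_j\varphi_j^3d_j\le\int\varphi^3d\sigma$, and at most
$2\pi r/\delta$ of the arcs are longer than $\delta$, so that
$\frac1n\sum_j\varphi_j^2\to\int\varphi^2d\mu$. The inequality
$d_j^{-2}\ge3\varphi_j^2-2\varphi_j^3d_j$ therefore shows that
\[
 \liminf_{n\to\infty}n^{-3}\sum_{j=1}^n(\alpha_{j+r}-\alpha_j)^{-2}
 \ge\frac{L(\mu)}{(2\pi r)^2}.
\]
Since $U\ge2\sum_{r<n/2}\sum_j(\alpha_{j+r}-\alpha_j)^{-2}$ and
$2\sum_{r\ge1}(2\pi r)^{-2}=1/12$, we obtain \eqref{eq:liminf}.

Suppose next that $\mu$ has a positive continuous density $\rho$, and choose
the $\alpha_j$ so that they cut $\T$ into $n$ arcs of equal $\mu$-measure.
Then, for $1\le |r|\le n/2$, the quantity
$n^{-3}\sum_j\bigl(2\sin\frac12(\alpha_{j+r}-\alpha_j)\bigr)^{-2}$ is
$O(r^{-2})$ uniformly in $n$, and for fixed $r$ it tends to
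$(2\pi r)^{-2}\int\rho^2d\mu$. By dominated convergence
$n^{-3}U\to L(\mu)/12$, that is, $n^{-3}\Phi_0\to\cF(\mu)/4$.

If both $\mu$ and $\nu$ have positive continuous densities, we apply Theorem
\ref{thm:main} to these approximations and use \eqref{eq:liminf} for their
convolution. As $n^{-3}c\to1/8$, the assertion follows. In general we first
convolve $\mu$ and $\nu$ classically with a Poisson kernel, which does not
increase $\cF$, and then let the kernel tend to $\delta_1$. The operation
$\boxtimes$ is weakly continuous on $\T$ and $\cF$ is lower semicontinuous, so
the inequality persists in the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
For small $\lambda>0$ consider the linear map
\[
 (TF)(x):=(i/\lambda)^ne^{-in\lambda x/2}F(-e^{i\lambda x})
\]
on polynomials of degree $\le n$. If $u$ has the zeros $x_j$, put
$u_\lambda(x):=\prod_j\frac2\lambda\sin\frac\lambda2(x-x_j)$, and define
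$v_\lambda$ and $e_\lambda$ in the same way. Then $e_\lambda=TQ_n$,
$u_\lambda=TF$ and $v_\lambda=TG$ with $F,G\in\cT_n(\lambda)$, and these
functions tend to $e$, $u$ and $v$ locally uniformly as $\lambda\to0$.

A function in the range of $T$ is determined by its values at $0,\dots,n$, and
the matrix $(e(r+s))_{r,s=0}^n$ is invertible. Hence
$u_\lambda(x)=\sum_s\beta_s(\lambda)e_\lambda(x+s)$ with
$\beta_s(\lambda)\to\beta_s$. A translation of $TF$ multiplies the
coefficients of $F$ by fixed factors and thus commutes with $*_n$. Therefore
\[
 T(F*_nG)(x)=\sum_s\beta_s(\lambda)\,v_\lambda(x+s)\longrightarrow
 u\oplus v\,(x).
\]
The limit is monic of degree $n$, because $\sum_s\beta_s=1$. By Hurwitz's
theorem its zeros are real and at mutual distances $\ge1$, and the weights
$A_j^\pm$ of $F$, $G$ and $F*_nG$ tend to the weights $a_j^\pm$ of $u$, $v$
and $u\oplus v$.

By \eqref{eq:stam}, the expression \eqref{eq:chi} for $F*_nG$ stays bounded.
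This rules out a gap of length $1$ between zeros of $u\oplus v$, since at the
left end of the leftmost such gap we would have $a_j^+=0<a_j^-$. The asserted
inequality now follows by letting $\lambda\to0$ in \eqref{eq:stam} and using
\eqref{eq:chi}.

Finally, the monic Charlier polynomial with parameter $t>0$ is
$\Gamma_t=e^{-t\delta}\,x(x-1)\cdots(x-n+1)$, where $\delta$ is the forward
difference operator. If $u_t(x):=(-1)^n\Gamma_t(-x)$, then $u_s\oplus u_t$ is
accordingly a translate of $u_{s+t}$. The difference equation
\[
 t\,\Gamma_t(x+1)-(x+t-n)\,\Gamma_t(x)+x\,\Gamma_t(x-1)=0
\]
shows that the zeros and weights of $\Gamma_t$ satisfy $ta_j^+=x_ja_j^-$.
Expanding $\Gamma_t(x\pm1)/\Gamma_t(x)=1\pm\sum_ja_j^\pm/(x-x_j)$ at $\infty$
gives $\sum_ja_j^\pm=n$ and $\sum_jx_j(a_j^+-a_j^-)=n(n-1)$. Since reflection
interchanges $a^+$ and $a^-$, we obtain
\[
 \chi^2(u_t)=\frac1{nt}\sum_jx_ja_j^+-1=\frac{n-1}t ,
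\]
and the reciprocal of this quantity is additive in $t$.
\end{proof}

\end{document}
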